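\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\diam}{diam}

\title{The Diameter of a Typical Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate hyperplanes cut the solution space of a linear system $A\x=\b$ into regions. These are the feasible sets of linear programs that differ only in the directions of their inequalities. We show that if $A$ has $d$ rows and $n\gg d^2\log d$ columns, then almost all regions have graph diameter $O(d^2\log d)$. The only hypothesis on $A$ and $\b$ is general position. Thus a polynomial Hirsch bound holds for wide linear programs in the sign-invariant model of Adler and Haimovich. For very large $n$ the bound improves to $2d$, and it cannot be lowered to the Hirsch bound~$d$.
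\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A system of $d$ linear equations in $n$ unknowns gives rise to $2^n$ polyhedra
\begin{equation}\label{eq:P}
P_\sigma \;=\; \{\,\x\in\R^n \,:\, A\x=\b \ \text{ and }\ \sigma_ix_i\ge 0 \text{ for all } i\,\},
\qquad \sigma\in\{+,-\}^n .
\end{equation}
We assume throughout that $d\ge2$ and that the data are in \emph{general position}, meaning that no $d\times d$-minor of $(A,\b)$ is zero. The non-empty $P_\sigma$ are then the closed regions of a simple arrangement of $n$ hyperplanes in an affine space of dimension $n-d$. The \emph{diameter} of a region is the diameter of the graph formed by its vertices and bounded edges.

These regions are often easier to understand together than one at a time. In the work of Sanyal, Sturmfels and Vinzant \cite{SSV}, the analytic centers of all bounded regions form one fiber of an algebraic map, whose branch locus is the entropic discriminant. The same point of view bounds the total curvature of the central path on average over the bounded regions \cite{DMS,DSV}. For the simplex method, averaging over $\sigma$ with arbitrary fixed data is known as the \emph{sign-invariant model}. It was analyzed by Adler \cite{Adler} and Haimovich \cite{Hai}, and it yields quadratic bounds on the expected number of pivots \cite{AKS,AM,Todd}. Deza, Terlaky and Zinchenko \cite{DTZ} asked whether diameters, too, are small on average in every simple arrangement.

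This article takes up that question for the family of all regions. The pivot counts just mentioned do not answer it. They concern a starting vertex selected by a rule that is fixed in advance, whereas the diameter is attained at the worst pair of vertices, chosen after all signs are known.

\begin{example}
Let $d=2$ and $n=4$, and take
\[
A=\begin{pmatrix}1&1&1&1\\0&2&3&6\end{pmatrix},\qquad \b=\begin{pmatrix}2\\5\end{pmatrix}.
\]
The arrangement consists of four lines in a plane, so $11$ of the $16$ polyhedra $P_\sigma$ are non-empty. The region $P_{++++}$ is a quadrilateral, of diameter $2$. Two further regions are triangles. The graphs of the eight unbounded regions are paths, of lengths $0,0,0,1,1,1,1,2$. Hence the average diameter is $10/11$.\hfill$\diamond$
\end{example}

An individual region can behave badly. In our notation the Hirsch bound reads $\diam P_\sigma\le d$, and Santos \cite{San} showed that it fails for polytopes. More recently, OpenAI has reported polytopes whose diameter exceeds every fixed power of the number of facets; see \cite[\S1]{CW}. We shall not use that result. The general upper bound of Kalai and Kleitman \cite{KK} is $d^{O(\log d)}$. A large value of $n$ is of no help in the worst case, because repeating a column never decreases the diameter.

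Our main theorem says that bad regions are rare in every arrangement with enough hyperplanes. All probabilities refer to a uniformly random sign vector $\sigma$, and $\log$ is the natural logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Put $m=\lceil C d^2\log d\,\rceil$. For every real $d\times n$-matrix $A$ and every $\b\in\R^d$ in general position,
\[
\Pr\bigl[\,P_\sigma=\emptyset \ \text{ or }\ \diam P_\sigma>3m\,\bigr]\;\le\; 2\exp\Bigl(-\frac{n}{16m}\Bigr).
\]
\end{theorem}

The bound $3m$ depends neither on $n$ nor on any condition number of the data. Earlier diameter bounds for random polyhedra use continuous randomness. Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL} treat constraints drawn uniformly from a sphere. Narayanan, Shah and Srivastava \cite{NSS} show that most pairs of vertices, with respect to a curvature measure, are close after a Gaussian perturbation. To our knowledge, Theorem~\ref{thm:main} is the first polynomial diameter bound for arbitrary data with random signs.

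When $n$ is very large the typical diameter is linear in $d$, but the Hirsch bound can still fail.

\begin{theorem}\label{thm:limit}
\begin{enumerate}
\item[(a)] For each $d$ there are constants $c_d>0$ and $n_d$ such that $\Pr[\diam P_\sigma>2d]\le \exp(-c_dn)$ for all data in general position with $n\ge n_d$.
\item[(b)] For all $d\ge20$ and $n\ge 2d$ there are data in general position such that $\Pr[\diam P_\sigma>d]\ge 1-2d\cdot2^{-\lfloor n/2d\rfloor}$.
\end{enumerate}
\end{theorem}

We should be clear about what is not proved. The precise conjecture in \cite{DTZ} is that the average diameter of the \emph{bounded} regions is at most the dimension $n-d$. Corollary~\ref{cor:average} establishes this inequality for the average over \emph{all} regions, once $n$ exceeds a constant times $d^2\log^3d$. The $\binom{n-1}{d-1}$ bounded regions are a vanishing fraction of these, so that conjecture remains open. Our method also says nothing when $n$ is proportional to $d$.

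The plan is as follows. Section~\ref{sec:graph} introduces the main tool. We keep track of the set of vertices not yet known to be close to a target, and we shrink it by exposing one sign at a time. Two isoperimetric inequalities, valid in every simple arrangement, control the rate of shrinking. Section~\ref{sec:lex} shows that most vertices are close to a common vertex. In Section~\ref{sec:hub} we pass from most vertices to all vertices supported on a certain set of columns. Section~\ref{sec:proof} shows that such a set is quickly reached from any starting vertex, with a failure probability small enough for a union bound. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:many}.

\section{The graph of the arrangement}\label{sec:graph}

We identify the columns of $A$ with their indices, and we write $I+z$ and $I-z$ for adding and removing one index. A \emph{basis} is a $d$-subset $I$ of $[n]$. By general position, $A\x=\b$ has a unique solution $\x^I$ supported in $I$, and its support is all of $I$. We call $I$ \emph{feasible} if $\x^I$ has sign $\sigma_i$ at each $i\in I$. The feasible bases are the vertices of $P_\sigma$. For $E\subseteq[n]$, let $P_\sigma[E]$ be the face of $P_\sigma$ consisting of the points supported in $E$. It depends only on the signs $\sigma_E=(\sigma_i : i\in E)$.

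If $L$ has $d+1$ elements, then the solutions supported in $L$ form a line, which we call \emph{the line $L$}. Each coordinate $x_i$ with $i\in L$ is a non-constant affine function on it, vanishing only at $\x^{L-i}$. Thus the line carries $d+1$ distinct vertices of the arrangement. Two of them are \emph{consecutive} if no third one lies between them. Consecutive vertices have equal signs on their common support. Every edge of every region lies on one of these lines.

Let $I$ be a basis, $z\notin I$ and $s\in\{+,-\}$. Leave $\x^I$ along the line $I+z$ in the direction in which $x_z$ has sign $s$. We write $I[z,s]$ for the first vertex that is reached, if there is one. If $I$ is feasible and $I[z,\sigma_z]$ is defined, then $I[z,\sigma_z]$ is a neighbor of $I$ in the graph of $P_\sigma$.

Now fix disjoint sets of columns $X$ and $Y$ with $|Y|\ge d+1$, and a family $\U$ of bases contained in $X\cup Y$. Think of $\U$ as the unresolved bases and of $Y$ as the columns whose signs have not been exposed. For $z\in Y$ we define a family of bases in $X\cup(Y-z)$ by
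\begin{equation}\label{eq:step}
\U^{z,s}\;=\;\{\,I\in\U \,:\, z\notin I,\ \text{and $I[z,s]$ is undefined or lies in $\U$}\,\}.
\end{equation}
For $S\subseteq X$ with $|S|\le d$, the \emph{density} $\alpha_S(\U)$ is the fraction of the $(d-|S|)$-subsets $L$ of $Y$ with $S\cup L\in\U$. Densities of $\U^{z,s}$ are taken with respect to $Y-z$. A pair $(L,z)$, with $L$ as above and $z\in Y\setminus L$, is an \emph{exit} if $S\cup L$ lies in $\U$ and is consecutive, on the line $S\cup L+z$, to a basis outside $\U$. Let $\beta_S(\U)$ be the fraction of all pairs $(L,z)$ that are exits.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] Fix $E\supseteq X\cup Y$ and a set $\mathcal T$ of vertices of $P_\sigma[E]$. Suppose every feasible basis in $X\cup Y$ outside $\U$ is within distance $D$ of $\mathcal T$ in $P_\sigma[E]$. Then every feasible basis in $X\cup(Y-z)$ outside $\U^{z,\sigma_z}$ is within distance $D+1$ of $\mathcal T$.
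\item[(b)] If $z\in Y$ and $s\in\{+,-\}$ are uniform and independent, then
\[
\E\,\alpha_S(\U^{z,s})\;\le\;\alpha_S(\U)-\tfrac12\beta_S(\U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A basis $I$ as in (a) is either outside $\U$, or it has the feasible neighbor $I[z,\sigma_z]\subseteq X\cup Y$ outside $\U$. For (b), choose a $(d-|S|)$-subset $L$ of $Y-z$ uniformly. Then $(L,z)$ is a uniform pair, and the expectation equals the probability that $S\cup L\in\U^{z,s}$. The event $S\cup L\in\U$ has probability $\alpha_S(\U)$. If $(L,z)$ is an exit, then at least one of the two signs removes $S\cup L$.
\end{proof}

The next lemma supplies exits. It does not depend on the order of the vertices along the lines, and this is why our results hold for arbitrary data.

\begin{lemma}\label{lem:iso}
Abbreviate $\alpha_S=\alpha_S(\U)$ and $\beta_S=\beta_S(\U)$. Then
\begin{align}
d\,\beta_\emptyset&\;\ge\;\alpha_\emptyset-\alpha_\emptyset^{1+1/d},\label{eq:iso1}\\
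d\,\beta_S&\;\ge\;\alpha_S-\sum_{i\in S}\alpha_{S-i}\qquad\text{for } S\ne\emptyset.\label{eq:iso2}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be the fraction of the $(d+1)$-subsets of $Y$ all of whose $d$-subsets lie in $\U$. Any other line in $Y$ that meets $\U$ carries at most $d$ members of $\U$ and gives at least one exit. Hence $d\beta_\emptyset\ge\alpha_\emptyset-\gamma$. It remains to see that $\gamma\le\alpha_\emptyset^{1+1/d}$, an inequality used by Bollob\'as and Thomason \cite{BT}. Lov\'asz's form of the Kruskal--Katona theorem \cite[Ex.~13.31]{Lov} states that a family of $\binom{y}{d+1}$ sets of size $d+1$, with $y\ge d+1$ real, has at least $\binom yd$ subsets of size $d$. If $\gamma>0$, this gives $y\le|Y|$ with
\[
\gamma=\prod_{i=0}^{d}\frac{y-i}{|Y|-i}\qquad\text{and}\qquad\alpha_\emptyset\ge\prod_{i=0}^{d-1}\frac{y-i}{|Y|-i}.
\]
The factors are non-increasing in $i$, so the last factor of $\gamma$ is at most $\alpha_\emptyset^{1/d}$, and \eqref{eq:iso1} follows.

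For \eqref{eq:iso2}, let $M$ run over the $(d-|S|+1)$-subsets of $Y$. The line $S\cup M$ has vertices of two kinds, namely $S\cup(M-z)$ and $(S-i)\cup M$, and both kinds occur. At least a fraction $\alpha_S$ of these lines have a vertex of the first kind in $\U$. At most a fraction $\sum_i\alpha_{S-i}$ have a vertex of the second kind in $\U$. Consider a line with the former property but not the latter. Some vertex in $\U$ is consecutive on it to a vertex outside $\U$, and the vertex in $\U$ is of the first kind. So one of the $|M|\le d$ pairs $(M-z,z)$ is an exit.
\end{proof}

\section{Lexicographic vertices}\label{sec:lex}

Here we show that a random basis is close to a vertex that is chosen independently of it. The counting in Lemmas~\ref{lem:lex} and~\ref{lem:slide} is that of Adler and Haimovich \cite{Adler,Hai}, in the lexicographic form of \cite{AKS,AM,Todd}. We give proofs because we need the exact distribution of the vertices involved.

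Let $Z=(z_1,z_2,\dots)$ be a finite list of distinct columns, and put $Z_t=\{z_1,\dots,z_t\}$. Suppose some $P_\sigma[Z_t]$ is non-empty, and let $\tau$ be the least such $t$. On $P_\sigma[Z_\tau]$ the function $|x_{z_\tau}|$ is linear and positive. It is non-constant on every edge, so it has a unique minimizer. We call this the \emph{lexicographic vertex} $v(Z)$. Its last element in the list is $z_\tau$.

For a basis $I$, an element $w\in I$ and a column $j\notin I$, let $s(I,w,j)$ be the sign of $x_j$ when we leave $\x^I$ along the line $I+j$ in the direction that increases $|x_w|$.

\begin{lemma}\label{lem:lex}
Let $I$ be a basis with $z_t\in I\subseteq Z_t$. Then $v(Z)=I$ if and only if $I$ is feasible and $\sigma_j=s(I,z_t,j)$ for all $j\in Z_t\setminus I$. This event has probability $2^{-t}$.
\end{lemma}

\begin{proof}
The conditions say that $I$ is a vertex of $P_\sigma[Z_t]$ at which $|x_{z_t}|$ increases along all edges. Equivalently, $I$ minimizes $|x_{z_t}|$ on that face. As the minimum is positive, $P_\sigma[Z_{t-1}]$ is then empty. The conditions prescribe each of the first $t$ signs.
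\end{proof}

Thus $\Pr[\tau=t]=\binom{t-1}{d-1}2^{-t}$, which is the law of the waiting time for $d$ heads with a fair coin. In particular, for a list of length $h$ the vertex $v(Z)$ exists with probability $\Pr[\mathrm{Bin}(h,\frac12)\ge d]$.

\begin{lemma}\label{lem:slide}
Let $Z'$ be obtained from $Z$ by deleting $z_1$. There is a random variable $N\ge0$ with $\E N\le d/2$ that has the following property. Whenever $v(Z')$ exists, it is joined to $v(Z)$ by a path of length at most $N$ in $P_\sigma[Z_{\tau'}]$, where $z_{\tau'}$ is the last element of $v(Z')$.
\end{lemma}

\begin{proof}
For $t\ge2$ write $P_t=P_\sigma[Z_t]$. Let $\mathcal S_t$ be the set of vertices of $P_t$ that minimize
\[
f_\lambda=\lambda|x_{z_1}|+(1-\lambda)|x_{z_t}|
\]
for some $\lambda\in(0,1)$. This set induces a connected subgraph, because the minimizers for each $\lambda$ form a face, and each vertex is optimal on a relatively closed set of $\lambda$. Let $N$ be the number of pairs $(t,I)$ with $I\in\mathcal S_t$ and $z_1,z_t\in I$.

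Suppose $v(Z')$ exists. If $z_1\notin v(Z)$, then $v(Z')=v(Z)$. Otherwise, put $u_{\tau-1}=v(Z)$ and $u_{\tau'}=v(Z')$. For $\tau\le t<\tau'$ the function $|x_{z_1}|$ is positive on $P_t$, and we let $u_t$ be its unique minimizer. Taking $\lambda$ near $0$ and near $1$ shows that $u_{t-1},u_t\in\mathcal S_t$ for $\tau\le t\le\tau'$. Hence $\mathcal S_\tau\cup\dots\cup\mathcal S_{\tau'}$ is connected. The only vertex in this union that omits $z_1$ is $v(Z')$. A vertex of $\mathcal S_t$ that omits $z_t$ can occur only for $t>\tau$, and it is then $u_{t-1}\in\mathcal S_{t-1}$. So every vertex of the union other than $v(Z')$ is counted by $N$, and this gives the path.

To bound $\E N$, fix $t$ and a basis $I$ with $z_1,z_t\in I\subseteq Z_t$. Feasibility prescribes the signs on $I$. For $j\in Z_t\setminus I$, the derivative of $f_\lambda$ at $\x^I$ with respect to $x_j$ along the line $I+j$ has the form $\lambda p_j+(1-\lambda)q_j$ with $p_j,q_j\neq0$. Optimality means that $\sigma_j(\lambda p_j+(1-\lambda)q_j)\ge0$ for all such $j$. No two of these $t-d$ affine functions of $\lambda$ have a common zero, since
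\[
p_jq_{j'}-p_{j'}q_j\;=\;\pm\det(A_{I-z_1-z_t+j+j'})/\det(A_I)\;\ne\;0 .
\]
Hence at most $t-d+1$ sign vectors on $Z_t\setminus I$ put $I$ into $\mathcal S_t$, and
\[
\E N\;\le\;\sum_{t\ge d}\binom{t-2}{d-2}\,(t-d+1)\,2^{-t}\;=\;\frac d2 .
\]
For the last equality, note that $\binom{t-2}{d-2}2^{-(t-1)}$ is the probability that the waiting time for $d-1$ heads equals $t-1$, and that this waiting time has mean $2d-2$.
\end{proof}

The following notion depends only on the signs of a few columns.

\begin{definition}
Let $F$ and $R$ be disjoint lists of columns with given signs. A basis $B$ disjoint from both is \emph{$D$-linked} if $v(R)$ exists and, when the columns in $B$ are given the signs of $\x^B$, the distance from $B$ to $v(R)$ in $P_\sigma[B\cup F\cup R]$ is at most $D$.
\end{definition}

\begin{proposition}\label{prop:link}
For every $\varepsilon>0$ there are integers $k$ and $K$, independent of $d$, such that the following holds with $h=kd$. From a set $E$ of at least $6h$ columns, choose uniformly at random a list $F$ of length $4h$, a list $R$ of length $h$ and a basis $B$, all three disjoint. Give $F$ and $R$ independent uniform signs. Then $B$ is $Kd^2$-linked with probability at least $1-\varepsilon$.
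\end{proposition}

\begin{proof}
Let $k\ge4$ and $\eta=\Pr[\mathrm{Bin}(h,\frac12)<d]$. Hoeffding's inequality gives $\eta\le\exp(-h/8)$.

We begin with a different experiment. Let $Z$ be a uniformly random list of $2h$ distinct columns from $E$, with independent uniform signs. With probability $1-\eta$ we have $\tau\le h$, and we then put $R=(z_{\tau+1},\dots,z_{\tau+h})$. Call the outcome \emph{bad} if $\tau\le h$ and either $v(R)$ does not exist or its distance from $v(Z)$ in $P_\sigma[Z_{\tau+h}]$ exceeds $Kd^2$. The signs on $R$ are independent of $\tau$, so the first alternative has probability at most $\eta$. If $v(R)$ exists, we reach it from $v(Z)$ by deleting the first $\tau$ columns one at a time. Applying Lemma~\ref{lem:slide} to the first $h$ tails of $Z$ bounds the total length by a random variable of mean at most $hd/2$. By Markov's inequality, there is therefore a value $t$ with $d\le t\le h$ and
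\begin{equation}\label{eq:bad}
\Pr[\,\text{bad}\mid\tau=t\,]\;\le\;\frac{\eta+k/(2K)}{1-\eta}.
\end{equation}

Condition on $\tau=t$. Put $B=v(Z)$ and $w=z_t$, and let $G$ be the list of the other $t-d$ columns in $Z_t$. By Lemma~\ref{lem:lex}, each possible set of positions of $B$ has probability $2^{-t}$, whatever the list $Z$ is. So $Z$ is still uniform, and the conditional law can be described as follows. The basis $B$, the element $w\in B$ and the disjoint lists $G$ and $R$ are uniform. The signs on $B$ are those of $\x^B$, each $j\in G$ has the sign $s(B,w,j)$, and the signs on $R$ are independent and uniform. These data determine whether the outcome is bad.

Now return to the experiment in the statement, and pick $w\in B$ uniformly. Call $j\in F$ \emph{usable} if $\sigma_j=s(B,w,j)$. The indicators of usability at the $4h$ positions of $F$ are fair coins, independent of each other and of $(B,w,F,R,\sigma_R)$. With probability at least $1-\exp(-h/2)$ there are at least $t-d$ usable columns, and we let $G$ consist of the first $t-d$ of them. Given the indicators, $(B,w,G,R,\sigma_R)$ has exactly the law described above. If the outcome is not bad, then $B$ is $Kd^2$-linked. So the failure probability is at most $\exp(-h/2)$ plus the right side of \eqref{eq:bad}. This is at most $\varepsilon$ if we choose first $k$ and then $K$ large enough.
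\end{proof}

\section{Hubs}\label{sec:hub}

Proposition~\ref{prop:link} leaves a constant fraction of the bases unresolved. In this section we remove all of them, at the cost of exposing $O(d^2\log d)$ further signs. As in coupling from the past \cite{PW}, the columns are exposed in the reverse of the order in which a path will use them.

Fix $k$ and $K$ from Proposition~\ref{prop:link} for $\varepsilon=\exp(-70)/10$. Put $m=\lceil Cd^2\log d\,\rceil$ and $T=\lceil4d^2\log m\rceil$. Since $\log m\le(3+\log_2(2C))\log d$, we can choose an absolute constant $C\ge400$ so large that, for all $d\ge2$,
\begin{equation}\label{eq:C}
5kd+T\le m/2,\qquad Kd^2+T\le m,\qquad 320\,d^2\log m\le m .
\end{equation}
This is the constant in Theorem~\ref{thm:main}.

\begin{definition}
Let $E=X\sqcup Y$ be a set of columns. A sign vector $\sigma_X$ is \emph{good} if $P_\sigma[X]$ has a vertex $\rho$ such that, for every choice of $\sigma_Y$, all feasible bases contained in $Y$ are within distance $m$ of $\rho$ in $P_\sigma[E]$. We call $\rho$ a \emph{hub}.
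\end{definition}

\begin{proposition}\label{prop:hub}
Every set $E$ of $m$ columns has a partition $E=X\sqcup Y$ with $|Y|\ge m/2$ for which at least three quarters of the sign vectors $\sigma_X$ are good.
\end{proposition}

\begin{proof}
We construct the partition at random, independently of $\sigma$, and show that $\sigma_X$ is good with probability at least $3/4$. Some fixed partition then does at least as well.

Choose $F$ and $R$ in $E$ as in Proposition~\ref{prop:link}, and expose their signs. Let $Y_0=E\setminus(F\cup R)$, and let $\U_0$ be the family of bases in $Y_0$ that are not $Kd^2$-linked. For $t=0,\dots,T-1$, choose $z\in Y_t$ uniformly, expose $\sigma_z$, and put
\[
Y_{t+1}=Y_t-z,\qquad \U_{t+1}=\U_t^{z,\sigma_z}.
\]
Here \eqref{eq:step} is applied to the bases contained in $Y_t$. Set $Y=Y_T$ and $X=E\setminus Y$. The families $\U_t$ do not depend on $\sigma_Y$. By Lemma~\ref{lem:step}(a), if $v(R)$ exists, then every feasible basis in $Y_t$ outside $\U_t$ is within distance $Kd^2+t$ of $v(R)$. In view of \eqref{eq:C}, it suffices to show that, with probability at least $3/4$, the vertex $v(R)$ exists and $\U_T$ is empty.

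Let $a_t=\alpha_\emptyset(\U_t)$. By Markov's inequality, $a_0\le\exp(-70)$ with probability at least $9/10$. In that case some basis is linked, so $v(R)$ exists. Condition on any such outcome of the first step. Lemma~\ref{lem:step}(b) and \eqref{eq:iso1} give
\begin{equation}\label{eq:drift}
\E[\,a_{t+1}\mid\text{past}\,]\;\le\;a_t-\frac{a_t\,(1-a_t^{1/d})}{2d}.
\end{equation}
We also have $a_{t+1}\le a_t|Y_t|/(|Y_t|-d)\le2a_t$. To solve \eqref{eq:drift} we use the increasing function
\[
\psi(a)=\frac{y}{1-y},\qquad\text{where } y=a^{1/d}.
\]
Its derivative is $\psi'(a)=y/(da(1-y)^2)$, and
\[
\frac{a\,\psi''(a)}{\psi'(a)}\;=\;\frac{1+y}{d(1-y)}-1 .
\]
Thus $\psi$ is concave for $a\le(\frac{d-1}{d+1})^d$, and in particular on $[0,1/9]$. If $0<a_t\le1/18$, then $a_{t+1}\le1/9$. Bounding $\psi$ by its tangent line at $a_t$ and using \eqref{eq:drift}, we find
\begin{equation}\label{eq:psi}
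\E[\,\psi(a_{t+1})\mid\text{past}\,]\;\le\;\Bigl(1-\frac1{2d^2}\Bigr)\psi(a_t).
\end{equation}
This also holds if $a_t=0$.

Let $\theta$ be the first time at which $a_t>1/18$, with $\theta=\infty$ if there is none. We have
\[
\psi(a_0)\le\frac1{\exp(70/d)-1}\le\frac d{70},\qquad
\psi(1/18)=\frac1{18^{1/d}-1}\ge\frac d7 ,
\]
where the last step uses $18^{1/d}-1\le\frac2d(\sqrt{18}-1)$. By \eqref{eq:psi}, the process $\psi(a_t)$ stopped at $\theta$ is a non-negative supermartingale. Hence $\Pr[\theta\le T]\le1/10$. Iterating \eqref{eq:psi} also gives
\[
\E\bigl[\psi(a_T)\,\mathbf 1_{\theta>T}\bigr]\;\le\;\frac d{70}\exp\Bigl(-\frac T{2d^2}\Bigr)\;\le\;\frac d{70\,m^2}.
\]
If $\U_T$ is non-empty, then $a_T\ge m^{-d}$ and so $\psi(a_T)\ge1/m$. Therefore $\Pr[\theta>T,\ \U_T\ne\emptyset]\le1/70$. The total failure probability is at most $\frac1{10}+\frac1{10}+\frac1{70}<\frac14$.
\end{proof}

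\section{Leaving a vertex}\label{sec:proof}

We still have to reach a hub from an arbitrary vertex. The columns of that vertex may lie anywhere, and nothing is assumed about their position. The next proposition says that they can all be pivoted out, except with exponentially small probability.

\begin{proposition}\label{prop:leave}
Let $I$ be a basis, carrying the signs of $\x^I$. Let $Y$ be a set of at least $\ell+d$ columns, disjoint from $I$, with independent uniform signs. With probability at least
\[
1-(2d)^d\exp\Bigl(-\frac{\ell}{4d}\Bigr),
\]
there is a path of length at most $\ell$ in $P_\sigma[I\cup Y]$ from $I$ to a basis contained in $Y$.
\end{proposition}

\begin{proof}
We apply the exposure process with $X=I$. Let $Y_0=Y$, and let $\U_0$ consist of all bases in $I\cup Y$ that meet $I$. For $t=0,\dots,\ell-1$, choose $z\in Y_t$ uniformly and put $Y_{t+1}=Y_t-z$ and $\U_{t+1}=\U_t^{z,\sigma_z}$. By Lemma~\ref{lem:step}(a), the desired path exists unless $I\in\U_\ell$.

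For $S\subseteq I$ let $a_S(t)=\E\,\alpha_S(\U_t)$. We have $a_\emptyset(t)=0$ for all $t$. For $S\neq\emptyset$, Lemma~\ref{lem:step}(b) and \eqref{eq:iso2} give
\[
a_S(t+1)\;\le\;\Bigl(1-\frac1{2d}\Bigr)a_S(t)+\frac1{2d}\sum_{i\in S}a_{S-i}(t).
\]
We claim that
\[
a_S(t)\;\le\;(2d)^{|S|}\Bigl(1-\frac1{4d}\Bigr)^t .
\]
This is clear for $t=0$. The induction step holds because $1-\frac1{2d}+\frac{|S|}{(2d)^2}\le1-\frac1{4d}$. Finally, $a_I(\ell)$ is the probability that $I\in\U_\ell$.
\end{proof}

We now combine the two processes. Only the signs inside a few blocks of columns need to be random, so we prove the following stronger form of the main theorem.

\begin{theorem}\label{thm:blocks}
Choose any $qm$ of the $n$ columns, where $q\ge1$. Give them independent uniform signs, and fix the other signs arbitrarily. Then
\begin{equation}\label{eq:blocks}
\Pr\bigl[\,P_\sigma=\emptyset\ \text{ or }\ \diam P_\sigma>3m\,\bigr]\;\le\;\exp\Bigl(-\frac q8\Bigr)+n^{2d}\exp\Bigl(-\frac{qm}{40d}\Bigr).
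\end{equation}
\end{theorem}

\begin{proof}
Divide the chosen columns into $q$ blocks of size $m$, and partition each block as $X_i\sqcup Y_i$ by Proposition~\ref{prop:hub}. The sign vectors $\sigma_{X_i}$ are independent. By Hoeffding's inequality, at least $q/2$ of them are good, except with probability $\exp(-q/8)$. Fix signs on all the $X_i$ for which this happens. Then $P_\sigma$ is non-empty, since it contains a hub.

Fix two bases $I$ and $J$. We bound the probability that both are feasible and their distance exceeds $3m$. For this we may condition on signs on $I\cup J$ that make both feasible. Put $\ell=\lfloor m/4\rfloor$ and $Y_i'=Y_i\setminus(I\cup J)$. Then $|Y_i'|\ge m/2-2d\ge\ell+d$, and the signs on the sets $Y_i'$ are still independent and uniform.

Say that block $i$ \emph{serves} the pair if $I$ reaches a basis in $Y_i'$ within $\ell$ steps in $P_\sigma[I\cup Y_i']$, and likewise for $J$. This event depends only on the signs on $Y_i'$. By Proposition~\ref{prop:leave}, it fails with probability at most
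\[
2(2d)^d\exp\Bigl(-\frac{\ell}{4d}\Bigr)\;\le\;\exp\Bigl(3d\log d+1-\frac m{16d}\Bigr)\;\le\;\exp\Bigl(-\frac m{20d}\Bigr),
\]
where we used $C\ge400$. If a good block serves the pair, then both $I$ and $J$ are within distance $\ell+m$ of its hub, so their distance is at most $3m$. The probability that no good block serves the pair is at most $\exp(-qm/(40d))$. There are at most $n^{2d}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial for $n<m$. For $n\ge m$ take $q=\lfloor n/m\rfloor\ge n/(2m)$. The first term in \eqref{eq:blocks} is at most $\exp(-n/(16m))$. Since $n/\log n$ is increasing, \eqref{eq:C} gives $2d\log n\le n/(160d)$. So the second term is at most $\exp(-n/(160d))\le\exp(-n/(16m))$.
\end{proof}

Theorem~\ref{thm:blocks} shows that a large diameter is fragile. Start from any sign vector, and randomize the signs of any prescribed set of $C''d^2\log n$ columns, where $C''$ is a suitable absolute constant. With probability at least $0.99$ the resulting region has diameter $O(d^2\log d)$. We record two more consequences.

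\begin{corollary}\label{cor:average}
There is an absolute constant $C'$ such that, for $n\ge C'd^2\log^3d$, the average diameter of the regions is at most $3m+1$. In particular, it is less than the dimension $n-d$.
\end{corollary}

\begin{proof}
The graph of a $d$-dimensional polyhedron with $f$ facets has diameter at most $f^{2+\log_2d}$, by \cite{KK}. Two vertices $I,J$ of a region lie on the face $P_\sigma[I\cup J]$, which has dimension at most $d$ and at most $2d$ facets. So every region has diameter at most $(2d)^{2+\log_2d}$. By Lemma~\ref{lem:lex}, at least half of the $P_\sigma$ are non-empty when $n\ge2d$. Hence the average is at most $3m+4\exp(-n/(16m))\,(2d)^{2+\log_2d}$, and both claims follow for large $C'$.
\end{proof}

The result does not rely on the regions being unbounded. Adding the hyperplane at infinity gives a simple arrangement of $n+1$ hyperplanes in projective space. Its regions are the polytopes
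\[
\overline P_\sigma=\Bigl\{(x_0,\x)\,:\,A\x=x_0\b,\ \ x_0\ge0,\ \ \sigma_ix_i\ge0 \text{ for all } i,\ \ x_0+\sum_i\sigma_ix_i=1\Bigr\}
\quad\text{with } P_\sigma\ne\emptyset .
\]

\begin{corollary}
Theorem~\ref{thm:main} holds for the polytopes $\overline P_\sigma$, with $3m+2$ in place of $3m$.
\end{corollary}

\begin{proof}
The vertices with $x_0>0$ induce the graph of $P_\sigma$. A vertex with $x_0=0$ does not maximize $x_0$, so it has a neighbor with $x_0>0$.
\end{proof}

\section{Many hyperplanes}\label{sec:many}

For the linear bound in Theorem~\ref{thm:limit} we replace isoperimetry by Ramsey's theorem. Sequences on which all determinants of a given shape have the same sign are a familiar device in discrete geometry; see for instance \cite{BLN}. We shall see that such a sequence can be reached from a given vertex without wasting a single pivot.

Let $X$ be a set of columns. A basis $J$ disjoint from $X$ is \emph{homogeneous over $X$} if, for every $r$ and every list $V$ of $d-r$ distinct vectors from $\{A_i:i\in X\}\cup\{\b\}$, the sign of
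\[
\det(V,A_{j_1},\dots,A_{j_r})
\]
is the same for all $j_1<\dots<j_r$ in $J$.

\begin{lemma}\label{lem:hom}
Let $I\subseteq X$ be a basis, and let $J$ be homogeneous over $X$. If $I$ and $J$ are feasible, then they are joined by a path of length $d$ in $P_\sigma$.
\end{lemma}

\begin{proof}
Consider a basis $S\cup L$ with $S\subseteq I$ and $L\subseteq J$. By Cramer's rule and homogeneity, the signs of $\x^{S\cup L}$ on $S$ do not depend on $L$. Its sign at the $p$-th smallest element of $L$ is $(-1)^p\epsilon_S$, where $\epsilon_S$ depends only on $S$.

Let $S$ be non-empty and $r=d-|S|$, and take $M=\{j_0<\dots<j_r\}\subseteq J$. The line $S\cup M$ carries the vertices
\[
V_p=S\cup(M-j_p)\quad(0\le p\le r)\qquad\text{and}\qquad W_i=(S-i)\cup M\quad(i\in S).
\]
The coordinates in $S$ have the same signs at all $V_p$, so no $W_i$ lies between two of the $V_p$. The coordinate $j_p$ has sign $(-1)^p\epsilon_S$ at $V_0,\dots,V_{p-1}$ and the opposite sign at $V_{p+1},\dots,V_r$. Hence $V_0,\dots,V_r$ appear on the line in this order. It follows that $V_0$ or $V_r$ is consecutive to some $W_i$.

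The order of all $d+1$ vertices on the line is determined by their sign vectors, and so it does not depend on $M$. We can therefore choose an element $i(S)\in S$ and an end, first or last, with this property: for every $M$, if $L$ is obtained from $M$ by deleting the element at that end, then $S\cup L$ is consecutive to $(S-i(S))\cup M$.

Define $S_0=I$ and $S_{r+1}=S_r-i(S_r)$. Working backwards from $L_d=J$, obtain $L_r$ from $L_{r+1}$ by deleting the element at the end chosen for $S_r$. The bases $S_r\cup L_r$ for $r=0,\dots,d$ lead from $I$ to $J$ through consecutive vertices. Each element of $I$ keeps its sign until it leaves, and each element of $J$ keeps its sign once it has entered. So all these bases are feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For (a), fix two bases $I,I'$ and put $X=I\cup I'$. Color each $r$-subset of the other columns by the signs of its determinants with all lists $V$. The number of colors is bounded in terms of $d$. Applying Ramsey's theorem for $r=1,\dots,d$, we obtain a number $N_d$ such that any $N_d$ columns outside $X$ contain a basis homogeneous over $X$. We can thus choose at least $(n-2d-N_d)/d$ pairwise disjoint homogeneous bases. They are feasible independently, each with probability $2^{-d}$. If one of them is feasible, and $I$ and $I'$ are too, then Lemma~\ref{lem:hom} joins $I$ to $I'$ in $2d$ steps. Therefore
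\[
\Pr[\diam P_\sigma>2d]\;\le\;n^{2d}\,(1-2^{-d})^{(n-2d-N_d)/d},
\]
which proves (a).

For (b) we use the $20$-dimensional prismatoid with $40$ vertices and width $21$ of Matschke, Santos and Weibel \cite[Theorem~1.2]{MSW}. Its polar has $40$ facets and two vertices at distance $21$ that share no facet. Each of these vertices lies on exactly $20$ facets. A small generic displacement of the facets makes the polytope simple and does not decrease their distance. Taking the product with a cube, we obtain a simple $d$-polytope with $2d$ facets and two vertices on disjoint sets of facets at distance at least $d+1$. In slack coordinates it has the form $\{\x\in\R^{2d}:A'\x=\b',\ \x\ge0\}$, where $A'$ has $d$ rows, and the two vertices are complementary bases.

Replace each column of $A'$ by at least $\lfloor n/2d\rfloor$ copies, with $n$ columns in total, and perturb all data into general position. If the perturbation is small, then every choice of one copy of each column defines a polytope of the same combinatorial type. With probability at least $1-2d\cdot2^{-\lfloor n/2d\rfloor}$, each column has a copy with sign $+$. Then $P_\sigma$ has disjoint feasible bases $I$ and $J$ whose distance in $P_\sigma[I\cup J]$ exceeds $d$. Each edge exchanges one column, so a path of length at most $d$ from $I$ to $J$ must bring in an element of $J$ at every step. Such a path would lie in $P_\sigma[I\cup J]$. Hence there is none.
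\end{proof}

We end with the problems that our results leave untouched.

\medskip
\noindent{\bf Open Questions:}
\begin{enumerate}
\item \emph{Is the average diameter of the bounded regions polynomial in $n$?}\\
These are the $\binom{n-1}{d-1}$ polytopes whose analytic centers are studied in \cite{SSV}. Their sign vectors have entropy only $O(d\log n)$, which is too little for the exposure process.\smallskip
\item \emph{How many columns are needed in Theorem~\ref{thm:main}?}\\
Our proof spends one fresh sign on each step of a path. Reaching $n=O(d)$ would require a way to use the same sign many times.\smallskip
\item \emph{Is the typical diameter $O(d)$ already when $n$ is polynomial in $d$?}\\
The threshold $n_d$ in Theorem~\ref{thm:limit} is a Ramsey number. Even for $n\to\infty$, we do not know where between $d+1$ and $2d$ the best bound lies.\smallskip
\item \emph{What happens for other matroids?}\\
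General position means that the matroid of $(A,\b)$ is uniform. A natural weaker hypothesis is that $\b$ is generic and $A$ has many disjoint bases.
\end{enumerate}

\end{document}
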